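# Inertial manifolds for fully nonlinear parabolic equations on the circle, with sharp dimension bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every uniformly parabolic equation $u_t=F(x,u,u_x,u_{xx})$ on the circle, with $F$ measurable in $x$ and Lipschitz in the other variables, has inertial manifolds with exponential tracking. They are graphs over nodal values and over Fourier modes, and they are of class $C^{1,\alpha}$ when $F$ has Hölder continuous derivatives. For semilinear equations we find the optimal dimension threshold and the optimal tracking rate. For fully nonlinear equations our threshold is within a factor 4 of optimal.

## 1. Introduction

### Known results

Inertial manifolds were introduced by Foias, Sell and Temam [FST]. Their spectral gap condition generally fails for
$$u_t=u_{xx}+f(x,u,u_x).$$

Vukadinović [V] treated Burgers equations by the Cole–Hopf transform. Kostianko and Zelik [KZ] used a nonlocal change of variables to construct $C^{1,\varepsilon}$ inertial manifolds when $f$ is affine in $u_x$. They reach general $f$ by passing to an enlarged system. They also show that periodic *systems* may have no inertial manifold. Recent work gives smoother extensions for the Burgers equation [NLSY], and treats diffusion coefficients depending on a norm of $u$, which can be removed by a change of time [YCS].

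The best result for general $f$ in the scalar phase space is due to Kukavica [K]. He assumes that $f+u$ is smooth, bounded with all derivatives, and zero for large $|u|$. He obtains Lipschitz inertial manifolds, parametrized by nodal values, in every odd dimension $n\ge n_0$. The threshold $n_0$ comes from a compactness argument and is not estimated.

Results on minimal dimension exist for $u_t=u_{xx}+f(u)$ on an interval. Jolly [J] constructed an inertial manifold of lowest dimension for cubic $f$, and Brunovský [B] represented the attractor as a $C^1$ graph.

### Results

Let $\mathbb T=\mathbb R/\mathbb Z$ and consider
$$u_t=F(x,u,u_x,u_{xx}),\qquad x\in\mathbb T. \tag{1}$$
We assume that $F(x,u,p,q)$ is measurable in $x$, that $F(\cdot,0,0,0)\in L^2$, and that, in the sense of difference quotients,
$$1\le F_q\le\Lambda,\qquad |F_p|\le A,\qquad -B_0\le F_u\le B. \tag{H}$$
Here $A,B_0\ge0$ and $B>0$. The lower bound $1$ is a normalization of time, and $\Lambda=1$ is the semilinear case. Equation (1) generates a semigroup $S(t)$ on $H^1=H^1(\mathbb T)$; see Section 2.

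For odd $n$, let $E_n$ be the $n$-dimensional space of trigonometric polynomials of degree at most $(n-1)/2$. Let $P_n$ be the orthogonal projection onto $E_n$, and put $\psi u=(u(j/n))_{j=0}^{n-1}$.

Define $\zeta(s)$ and $\lambda(\ell)>0$ by
$$\zeta(s)=\frac{A}{e^{As}-1},\qquad \ell=2\int_0^\infty\frac{dz}{z^2+Az+\lambda(\ell)}, \tag{2}$$
and set
$$n_1=\frac{A}{\log(1+A/\sqrt B)},\qquad n_*=\Big(2\int_0^\infty\frac{dz}{z^2+Az+B}\Big)^{-1}.$$
For $A=0$ we take $\zeta(s)=1/s$ and $n_1=\sqrt B$.

**Theorem 1.** *Assume (H). Let $n$ be odd, and suppose that one of the following holds.*

- *Case I: $n\ge3$ and $n>n_1$. Put $\mu=\zeta(1/n)^2-B>0$.*
- *Case II: $\Lambda=1$ and $n+1>n_*$. Put $\mu=\lambda(\frac1{n+1})-B>0$.*

*Then there is a map $\phi:\mathbb R^n\to H^1$ with $\psi\phi=\mathrm{id}$ whose image $\mathcal M$ has the following properties, with $C=C(n,\Lambda,A,B,B_0)$.*

1. *$S(t)\mathcal M=\mathcal M$ for all $t\ge0$.*
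2. *$P_n\mathcal M=E_n$, and for $m,m'\in\mathcal M$,*
$$\|m-m'\|_{H^1}\le C|\psi(m-m')|,\qquad \|m-m'\|_{H^1}\le C\|P_n(m-m')\|_{L^2}.$$
*In particular, $\mathcal M$ is the graph of a Lipschitz map $\Phi:E_n\to(I-P_n)H^1$.*
3. *For each $u_0\in H^1$ there is $m\in\mathcal M$ with*
$$\|S(t)u_0-S(t)m\|_{H^1}\le Ce^{-\mu t}\operatorname{dist}_{H^1}(u_0,\mathcal M),\qquad t\ge0.$$
4. *$\mathcal M$ contains every solution that is defined and bounded in $H^1$ on $(-\infty,0]$. Hence it contains the global attractor, if there is one.*
5. *If $F$ is $C^1$ in $(u,p,q)$, then $\phi$ and $\Phi$ are $C^1$. If $F_u,F_p,F_q$ are also Hölder continuous in $(u,p,q)$, uniformly on $\mathbb T\times\mathbb R^3$, then $\phi$ and $\Phi$ are $C^{1,\alpha}$ for some $\alpha>0$.*

**Theorem 2 (optimality).** *Let $n$ be odd and $\mu=\lambda(\frac1{n+1})-B$.*

*(i) There is a linear equation $u_t=u_{xx}+a(x)u_x+Bu$ with $|a|\le A$ for which no Lipschitz image of $\mathbb R^n$ tracks all solutions with error $o(e^{-\mu t})$. In particular, if $n+1\le n_*$, no such set tracks all solutions with error tending to zero.*

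*(ii) If $n+1<n_*$, there is an equation in the class of [K], with $|f_p|\le A$ and $f_u\le B$, whose global attractor contains an $(n+1)$-dimensional ball.*

Thus both the threshold and the rate in Case II are optimal. The threshold in Case I satisfies $n_1\le4n_*$. Indeed, with $k=A/\sqrt B$, scaling and the symmetry $y\mapsto1/y$ give
$$\frac1{n_*}=\frac4{\sqrt B}\int_0^1\frac{dy}{y^2+ky+1}\le\frac4{\sqrt B}\int_0^1\frac{dy}{ky+1}=\frac4{n_1}.$$

The global bounds (H) are no restriction for bounded dynamics. Let $\mathcal B_R=\{u\in C^2(\mathbb T):|u|,|u_x|,|u_{xx}|\le R\}$.

**Corollary 3.** *Let $G\in C^2(\mathbb T\times\mathbb R^3)$ with $G_q>0$, and let $R>0$. For every large odd $n$ there is a $C^{1,\alpha}$ graph $\mathcal M$ over $E_n$ with the following properties. It contains every classical solution of $u_t=G(x,u,u_x,u_{xx})$ that lies in $\mathcal B_R$ for all $t\le0$. Every classical solution that eventually stays in $\mathcal B_R$ is approached exponentially in $H^1$ by a curve in $\mathcal M$ that solves the same equation for large $t$.*

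### What is new

- **The class of equations.** Theorem 1 covers quasilinear and fully nonlinear equations. It needs no smoothness, boundedness, compact support or dissipativity. I know of no earlier inertial manifold theorem for this class.
- **The dimension and the rate.** The unspecified $n_0$ of [K] is replaced by the optimal threshold, which does not depend on $B_0$. For $A=B=K\to\infty$ it is $n_*\sim K/(2\log K)$. For $A=0$ it is $\sqrt B/\pi$, whereas the spectral gap condition requires $n$ of order $B+B_0$.
- **The regularity.** For the equations of [K] our construction gives the same manifolds as [K]. They are therefore $C^{1,\alpha}$ graphs over Fourier modes.

### Method and credits

From [K] we take the graphs $S(T)E_n$, the comparison of solutions whose nodal values agree at a terminal time, and the resulting tracking argument.

Our linear theory is different. It uses neither backward uniqueness nor Angenent's zero-number theorem. Following Karlin and McGregor [KM], we regard a determinant of $n$ solutions as a solution of one parabolic equation in $n$ variables. To this equation we apply the Krylov–Safonov estimates [KS].

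Deriving exponential separation from Harnack inequalities is an idea of Húska, Poláčik and Safonov [HPS, H]. Exponential separation based on the zero number goes back to Chow, Lu and Mallet-Paret [CLM] and to Tereščák. The sharp rate uses Talenti's rearrangement method, in the spirit of the Faber–Krahn inequality with drift [HNR].

**Notation.** $\|\cdot\|$ is the supremum norm, and $\operatorname{dist}$ without a subscript refers to it. Unless stated otherwise, positive constants depend only on $n,\Lambda,A,B,B_0$. We write $Ju=(u,u_x,u_{xx})$.

## 2. Well-posedness

Call $L=d\,\partial_x^2+a\,\partial_x+b$ *admissible* if its coefficients are measurable in $(x,t)$ and
$$1\le d\le\Lambda,\qquad |a|\le A,\qquad -B_0\le b\le B.$$
An operator given on a time interval is extended to all times by $\partial_x^2$. Concatenating admissible operators in time gives an admissible operator. By (H), the difference of two solutions of (1) solves $v_t=Lv$ for an admissible $L$.

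Let $\mathcal X_T=L^2(0,T;H^2)\cap H^1(0,T;L^2)\cap C([0,T];H^1)$.

**Lemma 4.** *For $u_0\in H^1$, equation (1) has a unique solution in $\mathcal X_T$. The same holds for $v_t=Lv+g$ with $L$ admissible and $g\in L^2(\mathbb T\times(0,T))$, and*
$$\|v\|_{\mathcal X_T}\le Ce^{CT}\big(\|v(0)\|_{H^1}+\|g\|_{L^2}\big). \tag{3}$$
*There is $r>2$ such that, if $g=0$ and $v(0)\in E_n$, then*
$$\|Jv\|_{L^r(\mathbb T\times(0,T))}\le Ce^{CT}\|v(0)\|. \tag{4}$$
*The evolution operator $U(t,s)$ of $L$ extends to $C(\mathbb T)$, and*
$$\|U(t,s)f\|\le e^{B(t-s)}\|f\|,\qquad \|U(s+1,s)f\|_{H^1}\le C\|f\|. \tag{5}$$
*If admissible operators $L_k$ have coefficients converging locally in measure to those of $L$, then $U_k(t,s)\to U(t,s)$ strongly on $H^1$ and on $C(\mathbb T)$.*

*Proof.* Let $Z$ solve $Z_t=\Lambda Z_{xx}+h$, $Z(0)=0$. Use the norm $\|e^{-\kappa t}\,\cdot\,\|_{L^2(\mathbb T\times(0,T))}$. By Plancherel's theorem, the maps $h\mapsto Z,Z_x,Z_{xx}$ have norms at most $1/\kappa$, $1/\sqrt\kappa$, $1/\Lambda$.

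Write $u=e^{\Lambda t\partial_x^2}u_0+Z$. Then (1) becomes $h=F(x,Ju)-\Lambda u_{xx}$. The right side is Lipschitz in $h$ with constant
$$1-1/\Lambda+A/\sqrt\kappa+(B+B_0)/\kappa,$$
which is less than $1$ for large $\kappa$. This gives existence and uniqueness. The same argument applies to the linear equation and gives (3).

The three maps are also bounded in the weighted $L^4$ norm, uniformly in $T$, by maximal regularity for the heat equation. By Riesz–Thorin interpolation, the contraction persists in $L^r$ for some $r>2$. This gives (4).

If $v_k$ and $v$ solve the equations for $L_k$ and $L$ with the same initial value, then $(v_k-v)_t=L_k(v_k-v)+(L_k-L)v$. The last term tends to zero in $L^2$ by dominated convergence, so (3) gives strong convergence on $H^1$.

Call $L$ *regular* if it is admissible and its coefficients are trigonometric polynomials in $(x,t)$. On any bounded time interval, Fejér means approximate an admissible operator in measure by regular ones. So the first bound in (5) follows from the classical maximum principle. The assertions about $C(\mathbb T)$ follow by density.

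Finally, let $\|v(s)\|=1$ and $y=\|v_x\|_{L^2}^2$. Multiply $v_t=Lv$ by $-v_{xx}$ and use $y\le\|v\|_{L^2}\|v_{xx}\|_{L^2}$. On $[s,s+1]$ we get
$$y'\le-\|v_{xx}\|_{L^2}^2+C(y+1)\le-cy^2+C.$$
Hence $y(s+1)\le C$. ∎

**In Sections 3–5, $L$ is regular.** All estimates are uniform over regular operators.

## 3. The equation for determinants

Let $\Omega\subset\mathbb T^n$ be the image of the convex set $\{x_1<\dots<x_n<x_1+1\}$. On $\Omega$ define
$$s_j=x_{j+1}-x_j\quad(x_{n+1}=x_1+1),\qquad \varrho=\min_j s_j.$$
The function $\varrho$ is concave on the convex set. It attains its maximum $1/n$ at $\xi=(0,\frac1n,\dots,\frac{n-1}n)$. For $n=1$ we have $\Omega=\mathbb T$ and $\varrho=1$.

Let $X$ be the space of continuous alternating functions on $\mathbb T^n$. Since $n$ is odd, cyclic permutations are even. Restriction therefore identifies $X$ with the cyclically symmetric continuous functions on $\overline\Omega$ that vanish on $\partial\Omega$. Inequalities, absolute values and truncations in $X$ refer to this identification.

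Write $f_1\wedge\dots\wedge f_n=\det(f_i(x_j))\in X$. If $v_1,\dots,v_n$ solve $v_t=Lv$, then $W=v_1\wedge\dots\wedge v_n$ solves
$$W_t=\mathbf LW:=\sum_{j=1}^n\big(d(x_j,t)\partial_j^2+a(x_j,t)\partial_j+b(x_j,t)\big)W. \tag{6}$$
Let $\mathbf U(t,s)$ be the evolution operator of (6) on $X$, and let $N(t,s)\le e^{nB(t-s)}$ be its norm. By the strong maximum principle, a nonzero $W(s)\ge0$ gives $W(t)>0$ in $\Omega$ for $t>s$.

We use two theorems of Krylov and Safonov [KS] for solutions of uniformly parabolic equations with bounded coefficients. Their constants depend only on the dimension and the coefficient bounds. For $0<r\le1$ they give the following.

- **Harnack inequality.** If $W\ge0$ on $B_{2r}(x)\times[t-r^2,t+r^2]$, then $W(x,t)\le CW(y,t+r^2)$ for $|y-x|\le r$.
- **Hölder estimate.** For some $\gamma\in(0,1)$, $[W(t)]_{C^\gamma(\mathbb T^n)}\le Cr^{-\gamma}\|W(t-r^2)\|$.

Alternating functions vanish on $\partial\Omega$, so solutions in $X$ satisfy
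$$|W(x,t)|\le C(\varrho(x)/r)^\gamma\,\|W(t-r^2)\|. \tag{7}$$

The next lemma is a Carleson-type estimate, proved by the usual iteration.

**Lemma 5.** *If $W(s)\ge0$, $t\ge s+1$ and $0<\varepsilon\le1/n$, then*
$$\|W(t-\tfrac12)\|+\|W(t)\|\le C_\varepsilon\min_{\varrho\ge\varepsilon}W(t).$$
*In particular, $\|W(t)\|\le Ce^{C(t'-t)}\|W(t')\|$ for $t'\ge t$.*

*Proof.* We may take $s=0$ and $t=1$. Put $m=W(\xi,\frac34)$. We first show that for some $\beta>0$,
$$W(x,\tau)\le C\varrho(x)^{-\beta}m,\qquad x\in\Omega,\quad \tfrac14\le\tau\le\tfrac12. \tag{8}$$
Lift $x$ so that $0\le x_1<1$. By concavity, at the point $(1-\theta)x+\theta\xi$ we have $\varrho\ge(\varrho(x)+\theta)/(2n)$.

Move along this segment in steps of length $r=\eta(\varrho(x)+\theta)$, where $\eta=\eta(n)$ is small, and apply the Harnack inequality at each step. The radii grow geometrically. So we reach $\xi$ in $O(1+|\log\varrho(x)|)$ steps, using total time $\sum r^2\le C\eta\le\frac18$. A bounded number of further steps at $\xi$ brings us to time $\frac34$. This proves (8).

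Let $r_k=2^{-k-2}$, $t_0=\frac12$ and $t_{k+1}=t_k-r_k^2$, so that all $t_k>\frac14$. Use (7) where $\varrho<\eta' r_k$, and (8) elsewhere. For a small fixed $\eta'$ this gives
$$\|W(t_k)\|\le2^{-\beta-1}\|W(t_{k+1})\|+C2^{k\beta}m.$$
Since $W$ is bounded, iteration yields $\|W(\frac12)\|\le Cm$, and hence $\|W(1)\|\le Cm$. A Harnack chain of bounded length gives $m\le C_\varepsilon\min_{\varrho\ge\varepsilon}W(1)$. The last assertion follows by iterating $\|W(t-\frac12)\|\le C\|W(t)\|$. ∎

**Lemma 6.** *If $W(s)\ge0$ and $s+1\le t\le T$, then $N(T,t)\|W(t)\|\le CW(\xi,T)$.*

*Proof.* Assume $W\ne0$, and put $R(t)=N(T,t)\|W(t)\|/\|W(T)\|$. By Lemma 5 it suffices to bound $R$, and $R(t)\le C$ when $t\ge T-1$.

Let $t\le T-1$, and let $V\in X$ with $\|V\|\le1$. Split $\mathbf U(t+1,t)V$ into its truncation at the levels $\pm\eta$ and a remainder. By (7), the remainder is bounded and is supported in a set $\{\varrho\ge\varepsilon(\eta)\}$. By Lemma 5, its absolute value is at most $C_\eta W(t+1)/\|W(t)\|$. Hence
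$$N(T,t)\le\eta N(T,t+1)+C_\eta\|W(T)\|/\|W(t)\|.$$
So $R(t)\le C\eta R(t+1)+C_\eta$, with $C$ independent of $\eta$. Take $C\eta=\frac12$ and iterate. ∎

We record a consequence. Start a nonzero nonnegative solution at time $t-1$, normalized so that $\|W(t)\|=1$. By (7) and Lemma 5, $W(t)\le C\varrho^\gamma$. Lemma 6 then gives $(\mathbf U(T,t)\varrho^\gamma)(\xi)\ge2c_0N(T,t)$ for a constant $c_0>0$. Thus the fixed function $\chi=(\varrho^\gamma-c_0)_+$, which has compact support in $\Omega$, satisfies
$$(\mathbf U(T,t)\chi)(\xi)\ge c_0N(T,t),\qquad t\le T. \tag{9}$$

**Lemma 7.** *There is $\delta>0$ such that every solution $V$ of (6) in $X$ on $[t,T]$ with $V(\xi,T)=0$ satisfies*
$$\|V(t')\|\le Ce^{-\delta(t'-t)}N(t',t)\|V(t)\|,\qquad t\le t'\le T.$$

*Proof.* Put $N_\tau=N(T,\tau)$ and $y(\tau)=(\mathbf U(T,\tau)|V(\tau)|)(\xi)$. Then $y$ is nonincreasing, and $y(t)\le N_t\|V(t)\|$.

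For $t\le\tau\le T-1$, let $V^\pm$ be the solutions starting at time $\tau$ from the positive and negative parts of $V(\tau)$. Since $V(\xi,T)=0$, both satisfy $V^\pm(\xi,T)=y(\tau)/2$. By Lemma 6,
$$\tfrac12y(\tau)\le N_{\tau+1}\|V^\pm(\tau+1)\|\le Cy(\tau). \tag{10}$$
Lemma 5 now gives $V^\pm(\tau+1)\ge c\,y(\tau)\chi/N_{\tau+1}$. Since $|V|=V^++V^--2\min(V^+,V^-)$, estimate (9) yields
$$y(\tau+1)\le(1-2cc_0)\,y(\tau).$$
For $t'\ge t+1$, (10) therefore gives
$$N_{t'}\|V(t')\|\le Cy(t'-1)\le Ce^{-\delta(t'-t)}N_t\|V(t)\|.$$
Conclude using $N_t\le N_{t'}N(t',t)$. The case $t'<t+1$ is trivial. ∎

## 4. Slow and fast solutions

Let $\mathcal C$ be the set of $f\in C(\mathbb T)$ with at most $n-1$ sign changes. This means that there are no $n+1$ cyclically ordered points at which $f$ takes nonzero values of alternating sign. The set $\mathcal C$ is closed and contains $E_n$.

Call an $n$-dimensional subspace of $C(\mathbb T)$ *positive* if it has a basis with $y_1\wedge\dots\wedge y_n\ge0$. Write $f_\varepsilon=\operatorname{sgn}(f)(|f|-\varepsilon)_+$.

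**Lemma 8.** *Every $f\in\mathcal C$ is a uniform limit of elements of positive subspaces.*

*Proof.* Nonzero elements of $E_n$ have at most $n-1$ zeros, so the determinant of a basis of $E_n$ does not vanish on the connected set $\Omega$. Hence, if $f$ has no zero, $fE_n$ is a positive subspace containing $f$.

Otherwise $f_\varepsilon\in\mathcal C$ vanishes on an arc. We can then cut $\mathbb T$ at zeros of $f_\varepsilon$ into exactly $n$ consecutive open arcs $I_i$, on each of which $f_\varepsilon$ does not change sign. Let $y_i=|f_\varepsilon|1_{I_i}$. If this is zero, let $y_i$ instead be any nonzero nonnegative continuous function supported in $I_i$.

The span of the $y_i$ contains $f_\varepsilon$. Their determinant at $x\in\Omega$ vanishes unless each arc contains one $x_j$. In that case the matching of points to arcs is cyclic, hence even, and the determinant is nonnegative. ∎

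Every finite-dimensional subspace of $C(\mathbb T)$ has a *triangular basis* $e_i$, with points $\theta_i$, such that
$$\|e_i\|=e_i(\theta_i)=1,\qquad e_i(\theta_j)=0\quad(j<i).$$
One chooses the $e_i$ and $\theta_i$ successively. If $Z$ has dimension $n-1$ and $e_2,\dots,e_n$ is such a basis, then
$$\operatorname{dist}(f,Z)\le\|f\wedge e_2\wedge\dots\wedge e_n\|\le n!\operatorname{dist}(f,Z). \tag{11}$$
For the first inequality, subtract from $f$ the element of $Z$ that agrees with it at $\theta_2,\dots,\theta_n$. Then evaluate at $(\theta_1,\dots,\theta_n)$, where $\theta_1$ maximizes the modulus of the difference. The second inequality follows by expanding the determinant.

**Proposition 9.** *Let $s+1\le t\le t'\le T$. Let $v$ solve $v_t=Lv$ on $[s,T]$ with $v(s)\in\mathcal C$. Let $w$ solve the same equation on $[t,T]$ with $\psi w(T)=0$. Then $v(\tau)\in\mathcal C$ for all $\tau\ge s$, and:*

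- *(a) $\|v(t)\|\le Ce^{C(t'-t)}\|v(t')\|$;*
- *(b) $\|v(t)\|\le C|\psi v(t)|$;*
- *(c) $\|w(t)\|\le C\|w(t)-v(t)\|$;*
- *(d) $\|w(t')\|\,\|v(t)\|\le Ce^{-\delta(t'-t)}\|w(t)\|\,\|v(t')\|$.*

*Proof.* By Lemma 8 and (5), we may assume that $v(s)\neq0$ lies in a positive subspace $Y$. For $\tau>s$, the determinant of the evolved basis is strictly positive on $\Omega$. So $Y_\tau=U(\tau,s)Y$ has dimension $n$, and its nonzero elements have at most $n-1$ zeros. In particular $v(\tau)\in\mathcal C$.

Choose $\theta$ with $|v(\theta,t)|=\|v(t)\|$, and let $Z=\{f\in Y_t:f(\theta)=0\}$. Then $\operatorname{dist}(v(t),Z)=\|v(t)\|$. Let $e_2,\dots,e_n$ be the solutions starting in $Y$ whose values at time $t$ form a triangular basis of $Z$. Put
$$W=v\wedge e_2\wedge\dots\wedge e_n,\qquad V=w\wedge e_2\wedge\dots\wedge e_n.$$
Either $W(s)\ge0$ or $W(s)\le0$. Also $\|v(t)\|\le\|W(t)\|$ by (11), and $V(\xi,T)=0$.

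Lemma 5 gives
$$\|W(t)\|\le Ce^{C(t'-t)}\|W(t')\|\le Ce^{C'(t'-t)}\|v(t')\|$$
and $\|W(t)\|\le C|W(\xi,t)|\le C|\psi v(t)|$. This proves (a) and (b).

Lemma 6 gives
$$N(T,t)\|v(t)\|\le C|(W-V)(\xi,T)|\le CN(T,t)\|v(t)-w(t)\|.$$
Then (c) follows from the triangle inequality.

By Lemma 7, and Lemma 6 with final time $t'$,
$$\frac{\|V(t')\|}{\|W(t')\|}\le Ce^{-\delta(t'-t)}\frac{\|V(t)\|}{\|W(t)\|}\le Ce^{-\delta(t'-t)}\frac{\|w(t)\|}{\|v(t)\|}.$$
The left side does not depend on the basis of $Z'=U(t',t)Z$. By (11), it is at least $\operatorname{dist}(w(t'),Z')/(n!\|v(t')\|)$. Part (c) at time $t'$ gives $\|w(t')\|\le C\operatorname{dist}(w(t'),Z')$. This proves (d). ∎

## 5. The decay rate

**Proposition 10.** *In both cases of Theorem 1, every solution of $w_t=Lw$ on $[t,T]$ with $\psi w(T)=0$ satisfies*
$$\|w(t')\|\le Ce^{-\mu(t'-t)}\|w(t)\|,\qquad t\le t'\le T.$$

In the proof we may assume that $w(t')\ne0$ and, by (5), that $t'\ge t+3$.

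### Proof in Case I

Put $g=\|w(t')\|/\|w(t)\|$ and $Y=U(t,t-1)E_n$. By Proposition 9(d), $\|f\|\le Cg^{-1}\|U(t',t)f\|$ for $f\in Y$. A triangular basis of $U(t',t)Y$ has a determinant of norm at least $1$, and its preimages have norms at most $C/g$. Hence
$$g^n\le CN(t',t). \tag{12}$$

We bound $N$ by a barrier. Let
$$\Psi=\prod_{j=1}^n\Big(\int_0^{s_j}e^{-Ay}\,dy\Big)^{1/2}.$$
The logarithmic derivative of $\int_0^se^{-Ay}dy$ is $\zeta(s)$. It satisfies $\zeta'=-A\zeta-\zeta^2$, so it is convex. Put $\bar\zeta_j=\frac12(\zeta(s_{j-1})+\zeta(s_j))$, with indices modulo $n$. Differentiation gives
$$\frac{\partial_j\Psi}{\Psi}=\frac{\zeta(s_{j-1})-\zeta(s_j)}2,\qquad \frac{\partial_j^2\Psi}{\Psi}=-\bar\zeta_j^{\,2}-A\bar\zeta_j.$$
Use $d\ge1$, $|a|\le A$ and $b\le B$, and then Jensen's inequality with $\sum s_j=1$:
$$\frac{\mathbf L\Psi}{\Psi}\le nB-\sum_j\bar\zeta_j^{\,2}\le nB-n\zeta(1/n)^2=-n\mu.$$
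Since $\chi\le C\Psi$, the maximum principle and (9) give $N(t',t)\le Ce^{-n\mu(t'-t)}$. Now apply (12). ∎

### Proof in Case II

Here $d=1$. We find $n+1$ nodal domains on each of which $w$ is large. We then estimate the product of suitable energies of these domains.

**Step 1: large alternation.** Put $t_1=t'-1$. For $f\in\mathcal C$, Proposition 9(c) at time $t'$ gives
$$\|w(t')\|\le C\|w(t')-U(t',t_1)f\|\le C_1\|w(t_1)-f\|.$$
Let $\varepsilon=\|w(t')\|/(2C_1)$. Then $w(t_1)_\varepsilon\notin\mathcal C$. So there are cyclically ordered points $x_0,\dots,x_n$ at which $w(t_1)$ alternates in sign and $|w(x_j,t_1)|>\varepsilon$.

**Step 2: distinct nodal domains.** Let $D_j$ be the component of $\{w\ne0\}$ in $\mathbb T\times[t+1,t_1]$ that contains $(x_j,t_1)$. By the maximum principle, $D_j$ meets the bottom circle. Hence it meets every time level.

The $D_j$ are distinct. To see this, collapse the bottom circle to a point, so that the cylinder becomes a disc. If $D_i=D_j$ with $i\ne j$, then $x_i$ and $x_j$ are joined by a path in $D_i$ that avoids the centre. The points $x_{i-1}$ and $x_{i+1}$ are joined through the centre by a path on which $w$ has the opposite sign. These paths are disjoint and their endpoints interlace, which is impossible.

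Put $h_j=|w|1_{D_j}$ and $\ell_j(\tau)=|\{h_j(\cdot,\tau)>0\}|$. Then $\ell_j>0$ and $\sum_j\ell_j\le1$.

**Step 3: a weighted Poincaré inequality.** For $g\in H^1(0,\ell)$ with $g(\ell)=0$,
$$4\int_0^\ell g'^2e^{-A\sigma/2}\,d\sigma\ge\lambda(\ell)\int_0^\ell g^2e^{-A\sigma/2}\,d\sigma. \tag{13}$$
Indeed, in the variable $y=\sigma/2$, the positive minimizer $g_\ell$ of the Rayleigh quotient solves
$$g_\ell''-Ag_\ell'+\lambda g_\ell=0,\qquad g_\ell'(0)=0,\qquad g_\ell(\ell/2)=0.$$
The function $z=-g_\ell'/g_\ell$ solves $z'=z^2+Az+\lambda$ and runs from $0$ to $\infty$ on $[0,\ell/2)$. So $\lambda=\lambda(\ell)$ by (2).

The function $\lambda(\ell)$ is decreasing and convex, since (2) shows that its inverse is.

**Step 4: a rearranged energy.** Fix $j$, and write $h=h_j$ and $\ell=\ell_j$. Let $h^*$ be the decreasing rearrangement of $h(\cdot,\tau)$ on $[0,1]$. Define
$$\mathcal E_j(\tau)=\int_0^1h^*(\sigma)^2e^{-A\sigma/2}\,d\sigma=\max_\rho\int_{\mathbb T}h^2\rho\,dx.$$
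The maximum is over all $\rho$ equimeasurable with $e^{-A\sigma/2}$, and the equality is the Hardy–Littlewood theorem. Since $h^2$ is $C^1$, the function $\mathcal E_j$ is Lipschitz. Wherever it is differentiable, $\mathcal E_j'=\int\partial_\tau(h^2)\rho\,dx$ for any maximizer $\rho$. We claim that at such times
$$\tfrac12\mathcal E_j'\le(B-\lambda(\ell_j))\,\mathcal E_j. \tag{14}$$

Since $L$ has analytic coefficients, $w(\cdot,\tau)$ is real analytic. It takes both signs, so it has finitely many zeros and critical points. Thus $m(r)=|\{h>r\}|$ is continuous and strictly decreasing on $[0,\max h]$, and it is $C^1$ off a finite set. Put $\omega(r)=e^{-Am(r)/2}$. Some maximizer $\rho$ equals $\omega(h)$ on $\{h>0\}$.

A regular level $r\in(0,\max h)$ consists of $k(r)\ge2$ points. Put $I(r)=\sum_{h=r}|h_x|$. Since $|m'(r)|=\sum_{h=r}|h_x|^{-1}$, the Cauchy–Schwarz inequality gives
$$I|m'|\ge k^2\ge2k\ge4.$$
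The function $h\,\omega(h)$ is continuous, piecewise monotone and $C^1$ off a finite set, so it is absolutely continuous. Integration by parts and the coarea formula give
$$
\begin{aligned}
\tfrac12\mathcal E_j'-B\mathcal E_j&\le\int_{\{h>0\}}(h_{xx}+A|h_x|)\,h\,\omega(h)\,dx\\
&=\int_0^{\max h}\big(-I\omega-rI\omega'+Akr\omega\big)\,dr.
\end{aligned}
$$
Now $I\omega'=\frac A2I|m'|\omega\ge Ak\omega$, so the last two terms have a nonpositive sum. For the first term,
$$\int I\omega\,dr\ge4\int\frac{\omega}{|m'|}\,dr=4\int_0^\ell\big((h^*)'\big)^2e^{-A\sigma/2}\,d\sigma\ge\lambda(\ell)\,\mathcal E_j$$
by (13). This proves (14).

**Step 5: conclusion.** By (14) and the convexity and monotonicity of $\lambda$,
$$\frac d{d\tau}\sum_{j=0}^n\tfrac12\log\mathcal E_j\le(n+1)B-\sum_{j=0}^n\lambda(\ell_j)\le-(n+1)\mu.$$
The maximum principle in $D_j$ gives $h_j(t_1)\le U(t_1,t_1-1)h_j(t_1-1)$. Since $d=1$, the standard energy estimates bound $U(t_1,t_1-1)$ from $L^2$ to $H^1$. Thus $\varepsilon\le C\mathcal E_j(t_1-1)^{1/2}$ for every $j$. Also $\mathcal E_j(t+1)^{1/2}\le C\|w(t)\|$. Multiplying over $j$, we obtain
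$$\varepsilon^{n+1}\le Ce^{-(n+1)\mu(t'-t)}\|w(t)\|^{n+1}.$$
This is the assertion. ∎

## 6. Proof of Theorem 1

### 6.1. Measurable coefficients

Propositions 9 and 10 hold for every admissible $L$. To see this, approximate $L$ by regular operators $L_k$, and put
$$v_k=U_k(\cdot,s)v(s),\qquad w_k=U_k(\cdot,t)w(t)-p_k.$$
Here $p_k$ is the solution for $L_k$ with $p_k(t-1)\in E_n$ and $\psi p_k(T)=\psi U_k(T,t)w(t)$. It exists because the determinant of an evolved basis of $E_n$ does not vanish at $\xi$.

By Lemma 4, $\psi p_k(T)\to0$. By Proposition 9(a),(b), $p_k\to0$ uniformly on $[t,T]$. Since $\psi w_k(T)=0$, all the estimates pass to the limit.

Let $\Sigma$ be the closure in $C(\mathbb T)$ of the union of the sets $U(2,0)\mathcal C$ over all admissible operators. This set depends only on $n$ and the constants in (H).

**Lemma 11.** *We have $E_n\subset\Sigma\subset\mathcal C$. For every admissible $L$, every $f\in\Sigma$ and all $t\le T$, we have $U(T,t)f\in\Sigma$ and*
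$$\|f\|_{H^1}\le C|\psi f|,\qquad \|f\|_{H^1}\le C\|P_nf\|_{L^2},\qquad \|f\|\le Ce^{C(T-t)}\|U(T,t)f\|. \tag{15}$$
*If moreover $\psi U(T,t)g=0$ and $t+1\le t'\le T$, then*
$$\|g\|\le C\|g-f\|, \tag{16}$$
$$\|U(t',t)g\|_{H^1}\le Ce^{-\mu(t'-t)}\|g\|, \tag{17}$$
$$\|U(T,t)g\|_{H^1}\,\|f\|\le Ce^{-\delta(T-t)}\|g\|\,\|U(T,t)f\|. \tag{18}$$

*Proof.* The heat flow maps $E_n$ onto itself, so $E_n\subset\Sigma$. The other inclusions follow from the invariance of $\mathcal C$ and concatenation.

By closure, it suffices to prove the estimates for $f=v(t)$, where $v$ solves an admissible equation on $[t-2,t]$ and $v(t-2)\in\mathcal C$. Concatenate that equation with $L$. By (5) and Proposition 9(a),
$$\|f\|_{H^1}\le C\|v(t-1)\|\le C\|f\|.$$
Every estimate except the one involving $P_n$ now follows from Propositions 9 and 10. For (17) and (18), apply them up to one time unit before the final time, and then use (5) and Proposition 9(a).

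The set $\{f\in\Sigma:\|f\|=1\}$ is closed in $C(\mathbb T)$ and bounded in $H^1$, so it is compact in $C(\mathbb T)$. It remains to show that $P_nf\ne0$ on this set, which is the Sturm–Hurwitz argument. Such an $f$ has alternating weak signs on the arcs between some $2k\le n-1$ points $\theta_i$. Then $p=\prod_i\sin\pi(x-\theta_i)$ belongs to $E_n$, and $\int fp\ne0$. ∎

### 6.2. Slow graphs and tracking

Call $\mathcal M\subset H^1$ a *slow graph* if $\psi\mathcal M=\mathbb R^n$ and $\mathcal M-\mathcal M\subset\Sigma$. By (15), such a set is $\phi(\mathbb R^n)$, where $\psi\phi=\mathrm{id}$ and $\phi$ is $C$-Lipschitz into $H^1$.

By (5) and (15), the maps $P_n\phi$ and $\psi S(t)\phi$ are bi-Lipschitz onto their images. These images are closed, and they are open by invariance of domain. So both maps are onto. Consequently:

- every slow graph has property 2;
- $S(t)$ maps slow graphs bijectively onto slow graphs;
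- a slow graph with $S(t)\mathcal M\subset\mathcal M$ for all $t\geq 0$ has property 1.

**Every invariant slow graph has properties 3 and 4.** Given $u_0$ and $T\ge1$, let $m_T\in\mathcal M$ be the unique point with $\psi S(T)m_T=\psi S(T)u_0$. For any $m\in\mathcal M$, apply (16) with $g=u_0-m_T$ and $f=m-m_T$. This gives $\|u_0-m_T\|\le C\|u_0-m\|$. By (15), also $\|m-m_T\|_{H^1}\le C\|u_0-m\|$. Hence
$$\|u_0-m_T\|_{H^1}\le C\operatorname{dist}_{H^1}(u_0,\mathcal M).$$
By (3) for $t\le1$, and by (17) for $1\le t\le T$,
$$\|S(t)u_0-S(t)m_T\|_{H^1}\le Ce^{-\mu t}\operatorname{dist}_{H^1}(u_0,\mathcal M).$$
Bounded sequences in $\mathcal M$ have convergent subsequences. Letting $T\to\infty$ along one proves property 3.

If $u$ is a bounded solution on $(-\infty,0]$ and $s\le0$, then
$$\operatorname{dist}_{H^1}(u(s),\mathcal M)\le Ce^{-\mu t}\operatorname{dist}_{H^1}(u(s-t),\mathcal M)\to0\qquad(t\to\infty).$$
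Since $\mathcal M$ is closed, this proves property 4.

### 6.3. Existence of an invariant slow graph

**Bounded perturbations.** Suppose first that $F-q-b_0u$ is bounded for some constant $b_0$. This includes the class of [K]. By Duhamel's formula, there is $M=M(F)$ such that
$$\operatorname{dist}(S(s)p,E_n)\le M,\qquad p\in E_n,\quad 0\le s\le1.$$
The set $S(T)E_n=\phi_T(\mathbb R^n)$ is a slow graph. Write $\phi_T(y)=S(T)p$ and $\phi_{T+s}(y)=S(T)S(s)p'$ with $p,p'\in E_n$.

Apply (16) to $g=S(s)p'-p$ and all $f\in E_n$. This gives $\|g\|\le CM$. By (17),
$$\sup_y\|\phi_{T+s}(y)-\phi_T(y)\|_{H^1}\le CMe^{-\mu T},\qquad T\ge1,\quad 0\le s\le1.$$
So $\phi_T$ converges uniformly to a map $\phi$. Its image is a slow graph because $\Sigma$ is closed. Invariance follows by passing to the limit in
$$S(t)\phi_T(y)=\phi_{T+t}\big(\psi S(t)\phi_T(y)\big).$$

**General $F$.** Let $\tau_R$ be truncation at $\pm R$, and put $F^R=q+\tau_R(F-q)$. This function satisfies (H) with the same constants, and $F^R-q$ is bounded. So its semigroup $S^R$ has an invariant slow graph $\mathcal M^R=\phi^R(\mathbb R^n)$. The constants in properties 2 and 3 do not depend on $R$.

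For a solution $u$ of (1), $(F^R-F)(x,Ju)\to0$ in $L^2$ by dominated convergence. Hence (3) gives $S^R(t)u_0\to S(t)u_0$ in $H^1$.

Choose $T_0$ so that $Ce^{-\mu T_0}\le\frac12$ in property 3. Then
$$\operatorname{dist}_{H^1}(0,\mathcal M^R)\le\|S^R(T_0)0\|_{H^1}+\tfrac12\operatorname{dist}_{H^1}(0,\mathcal M^R).$$
So these distances stay bounded as $R\to\infty$. The uniformly Lipschitz maps $\phi^R$ are therefore locally uniformly bounded in $H^1$.

By the Arzelà–Ascoli theorem, a subsequence converges locally uniformly, with values in $C(\mathbb T)$, to a map $\phi$. By weak compactness $\phi$ takes values in $H^1$, so its image is a slow graph. By (5), the maps $S^R(t)$ are uniformly Lipschitz in the supremum norm. We may therefore pass to the limit in
$$S^R(t)\phi^R(y)=\phi^R\big(\psi S^R(t)\phi^R(y)\big).$$
Thus $\phi(\mathbb R^n)$ is invariant, and properties 1–4 are proved.

### 6.4. Smoothness

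For admissible $L$ and $T\ge1$, define
$$G_T^L=U(0,-T)|_{E_n},\qquad \Gamma_T^L=G_T^L(\psi G_T^L)^{-1}:\mathbb R^n\to H^1.$$
By (15), the inverse exists and has norm at most $Ce^{CT}$.

Let $v$ solve $v_t=Lv$ with $v(-T)\in\Sigma$. Put $p=(\psi G_T^L)^{-1}\psi v(0)$ and $g=v(-T)-p$. Estimate (16) with $f=-p$ gives $\|g\|\le C\|v(-T)\|$. Estimate (18) with $f=v(-T)$ then gives
$$\|v(0)-\Gamma_T^L\psi v(0)\|_{H^1}\le Ce^{-\delta T}|\psi v(0)|. \tag{19}$$
Apply (19) to solutions that start in $E_n$ at earlier times. It follows that $\Gamma^L=\lim_{T\to\infty}\Gamma_T^L$ exists and that, in operator norm,
$$\|\Gamma^L-\Gamma_T^L\|_{\rm op}\le Ce^{-\delta T}. \tag{20}$$
By Lemma 4 and (20), $\Gamma^L$ depends continuously on $L$ under local convergence in measure.

Let $u^y$ be the backward orbit in $\mathcal M$ through $\phi(y)$. By (15) and (3),
$$\|Ju^y-Ju^{y'}\|_{L^2(\mathbb T\times(-T,0))}\le Ce^{CT}|y-y'|. \tag{21}$$
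Suppose that $F$ is $C^1$ in $(u,p,q)$. Then $u^{y'}-u^y$ solves $v_t=L(y,y')v$, where $L(y,y')$ has coefficients
$$(b,a,d)=\int_0^1(F_u,F_p,F_q)\big(x,(1-\theta)Ju^y+\theta Ju^{y'}\big)\,d\theta.$$
By (21), these coefficients are continuous in $(y,y')$, locally in measure. Letting $T\to\infty$ in (19) gives
$$\phi(y')-\phi(y)=\Gamma^{L(y,y')}(y'-y).$$
Hence $\phi$ is $C^1$, with $D\phi(y)=\Gamma^{L(y,y)}$.

Now let $F_u,F_p,F_q$ be Hölder continuous with exponent $\vartheta$, and allow constants to depend on their Hölder norms. Take $r$ from (4), define $r'$ by $\frac1r+\frac1{r'}=\frac12$, and put $\vartheta'=\min(\vartheta,2/r')$.

The coefficients of $L(y,y)$ and $L(y',y')$ are bounded, so they differ pointwise by at most $C|Ju^y-Ju^{y'}|^{\vartheta'}$. By (21), they differ by at most $Ce^{CT}|y-y'|^{\vartheta'}$ in $L^{r'}(\mathbb T\times(-T,0))$. Hölder's inequality, (3) and (4) give a bound of the same form for the difference of the two maps $G_T$, and hence of the two maps $\Gamma_T$. With (20),
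$$\|D\phi(y)-D\phi(y')\|_{\rm op}\le Ce^{-\delta T}+Ce^{CT}|y-y'|^{\vartheta'}.$$
For small $|y-y'|$, take $T$ to be a small multiple of $\log(1/|y-y'|)$. Since $D\phi$ is bounded, this shows that it is Hölder continuous.

Finally, $P_n\phi$ is bi-Lipschitz, so $\Phi=(I-P_n)\phi\circ(P_n\phi)^{-1}$ has the same regularity by the inverse function theorem. Theorem 1 is proved. ∎

## 7. Proof of Theorem 2

Divide $\mathbb T$ into $n+1$ arcs $I_j$ of length $\ell=1/(n+1)$, with centres $c_j$. On $I_j$ put
$$\rho=e^{-A|x-c_j|},\qquad a=\rho'/\rho=-A\operatorname{sgn}(x-c_j).$$
The function $\rho$ is continuous on $\mathbb T$. The operator
$$\partial_x^2+a\partial_x+B=\rho^{-1}\partial_x\rho\,\partial_x+B$$
is self-adjoint in $L^2(\rho\,dx)$.

With $g_\ell$ from the proof of (13), the $n+1$ functions $g_\ell(|x-c_j|)1_{I_j}$ belong to $H^1$ and live on disjoint arcs. Each has Rayleigh quotient $B-\lambda(\ell)=-\mu$. By the min–max principle, the largest $n+1$ eigenvalues are at least $-\mu$. Let $\Pi$ be the orthogonal projection onto the span of the corresponding eigenfunctions.

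**(i)** We have $\|S(t)f\|_{L^2(\rho)}\ge e^{-\mu t}\|\Pi f\|_{L^2(\rho)}$. So if $m$ tracks $u_0$ with error $o(e^{-\mu t})$, then $\Pi m=\Pi u_0$. A set that tracks every solution in this way is mapped by $\Pi$ onto an $(n+1)$-dimensional space. It cannot be a Lipschitz image of $\mathbb R^n$. Finally, $n+1\le n_*$ is equivalent to $\mu\le0$.

**(ii)** Now $\mu<0$. Mollify $\log\rho$ slightly. Then $a$ becomes smooth, still $|a|\le A$, and the same test functions give $n+1$ positive eigenvalues. Set
$$f(x,u,p)=g(u)+\varepsilon\,\eta(u)\,a(x)\,\tau(p/\varepsilon),$$
where the smooth functions $g,\eta,\tau$ are chosen as follows:

- $g(u)=Bu$ near $0$, $g'\le B$, and $g(u)=-u$ for $|u|\ge1$;
- $\eta$ has compact support, $0\le\eta\le1$, and $\eta=1$ on $[-1,1]$;
- $\tau(p)=p$ near $0$, $|\tau'|\le1$, and $\tau'$ has compact support.

For small $\varepsilon$ we have $f_u\le B$ and $|f_p|\le A$, and $f$ belongs to the class of [K]. Near $(u,p)=(0,0)$ it equals $a(x)p+Bu$. Hence every small combination of the $n+1$ unstable eigenfunctions lies on a solution that tends to $0$ as $t\to-\infty$. All these points belong to the global attractor. ∎

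## 8. Proof of Corollary 3

Rescale time so that $G_q\ge1$ on $\mathbb T\times[-R-2,R+2]^3$. Choose a smooth $\tau$ that equals the identity on $[-R-1,R+1]$, with $|\tau|\le R+2$, $0\le\tau'\le1$ and $\tau'$ compactly supported. Put
$$F(x,u,p,q)=G\big(x,\tau(u),\tau(p),\tau(q)\big)+q-\tau(q).$$
Then $F$ satisfies (H), and $F_u,F_p,F_q$ are Lipschitz. The two equations agree on $\mathcal B_{R+1}$. Theorem 1 gives $\mathcal M$, the assertion about backward solutions, and a tracking orbit $m(t)$ that is bounded in $H^1$. It remains to show that $m(t)\in\mathcal B_{R+1}$ for large $t$.

We have $m_t=Lm+F(x,0,0,0)$ with $L$ admissible. So by (3), $m_t$ is bounded in $L^2(\mathbb T\times(t,t+2))$, uniformly in $t$. By (15), for $0<h<1$,
$$\|m(t+h)-m(t)\|_{H^1}\le C\int_t^{t+1}\|m(s+h)-m(s)\|_{L^2}\,ds\le C'h.$$
Thus $m_t$ is essentially bounded in $H^1$.

Since $F_q\ge1$, the equation can be solved as $m_{xx}=Q(x,m,m_x,m_t)$ with $Q$ globally Lipschitz. This bounds $m(t)$ first in $H^2$ and then in $H^3$, for almost every $t$ and hence for every $t$. So the orbit is precompact in $C^2$.

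Each $C^2$ limit point as $t\to\infty$ is a uniform limit of elements of $\mathcal B_R$, and so belongs to $\mathcal B_R$. Therefore $m(t)\in\mathcal B_{R+1}$ for large $t$. ∎

For $G=q+f(x,u,p)$ this preparation is semilinear. Case II then applies, and no bound on $u_{xx}$ is needed.
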